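\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rb}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Square functions which characterize $H^\infty$ calculus]
{A classification of the square functions which characterize $H^\infty$ functional calculus}
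\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $-A$ generate a bounded analytic semigroup $(T_t)_{t\geq0}$ on $L^p$, $1<p<\infty$. By a theorem of Le Merdy, $A$ has a bounded $H^\infty$ calculus of angle $<\frac\pi2$ if and only if $A$ and $A^*$ satisfy the square function estimates given by $z^{1/2}e^{-z}$. We find all the square functions $(\int|\varphi(tA)x|^2\,d\nu(t))^{1/2}$, continuous or discrete, for which such an equivalence holds, on any sector. The criterion consists of three geometric conditions on the curve $z\mapsto\varphi(\cdot\,z)\in L^2(\nu)$. They are sufficient on every Banach space of finite cotype and necessary on $L^p$ for $p\neq2$. For example, if $p\neq 2$, the equivalence holds for $(\sum_k|T_{q^k}x-T_{q^{k+1}}x|^2)^{1/2}$ if and only if $q$ is not a Pisot number.
\end{abstract}

\maketitle

\section{Introduction}

Consider a sectorial operator $A$ on a space $L^p(\Omega)$, $1<p<\infty$. A holomorphic function $\varphi$ decaying at $0$ and $\infty$ and a positive measure $\nu$ on $(0,\infty)$ give rise to the square function
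\begin{equation}\label{SF}
\norm{x}_{A,\varphi,\nu}=\Bignorm{\Bigl(\int_0^\infty|\varphi(tA)x|^2\,d\nu(t)\Bigr)^{\frac12}}_{p}.
\end{equation}
For $\varphi(z)=z^\alpha e^{-z}$ and $d\nu=dt/t$ this is the Littlewood--Paley--Stein function $\norm{x}_{A,\alpha}$ of the semigroup $T_t=e^{-tA}$. Atomic measures give the discrete square functions. Le Merdy \cite{LM2} proved that estimates on $\norm{\cdot}_{A,\frac12}$ and $\norm{\cdot}_{A^*,\frac12}$ characterize the boundedness of the $H^\infty$ calculus, with no loss of angle and no further assumption on the analytic semigroup. Our purpose is to decide exactly which square functions have this property.

\bigskip
We first fix the terminology; see \cite{H,HNVW} for the general theory. Put $\Sigma_\omega=\{z\neq0:|\arg z|<\omega\}$. A closed densely defined operator $A$ on a complex Banach space $X$ is sectorial of type $\omega$ if its spectrum lies in $\overline{\Sigma_\omega}$ and $z(z-A)^{-1}$ is bounded outside each larger sector. The space $H^\infty_0(\Sigma_\sigma)$ consists of the holomorphic functions on $\Sigma_\sigma$ which are $O(\min(|z|,|z|^{-1})^s)$ for some $s>0$. If $\sigma>\omega$, Cauchy's formula defines $f(A)\in B(X)$ for these functions. A bounded $H^\infty(\Sigma_\sigma)$ calculus means an estimate $\norm{f(A)}\lesssim\sup_{\Sigma_\sigma}|f|$. Here and below, $\lesssim$ is an inequality up to a constant independent of the variables.

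\bigskip
On Hilbert space, any nonzero $\varphi$ can be used with $dt/t$ to characterize the bounded calculus \cite{Mc}. On $L^p$, Cowling, Doust, McIntosh and Yagi \cite{CDMY} deduced a bounded calculus from square function estimates under a lower bound on the Mellin transform, with a loss of angle. The choice of $\varphi$ becomes irrelevant if $A$ is assumed to be $R$-sectorial or almost $R$-sectorial \cite{LM1,KW,KLW}. The point of \cite[Theorem 1.1]{LM2} is to avoid such an assumption: if $A$ has type $<\frac\pi2$, then the estimates
$$
\norm{x}_{A,\frac12}\lesssim\norm{x}_p\qquad\hbox{and}\qquad \norm{y}_{A^*,\frac12}\lesssim\norm{y}_{p'}
$$
hold if and only if $A$ has a bounded $H^\infty(\Sigma_\omega)$ calculus for some $\omega<\frac\pi2$. Section 4 of \cite{LM2} extends this to pairs of exponents $(\frac1n,\beta)$ and to spaces with property $(\alpha)$; see also \cite[Theorem 10.4.28]{HNVW}. The recent preprint \cite[Section 5]{SMR} removes both property $(\alpha)$ and analyticity. It shows that, for a bounded semigroup, one continuous time estimate of this kind gives almost $\gamma$-sectoriality of angle $<\frac\pi2$, and that a matching lower estimate then gives the calculus. These results concern particular square functions. We let $\varphi$, $\nu$ and the sector be arbitrary.

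\bigskip
Fix $\theta\in(0,\pi]$ for the whole paper. Following the point of view of \cite{HH}, we describe a square function by a Hilbert space valued function. A \emph{symbol} is a holomorphic map $F$ from $\Sigma_\theta$ into a Hilbert space $H$ such that for every $\omega<\theta$ there are $c,s>0$ with
\begin{equation}\label{Symbol}
|(F(z)|F(w))|\leq c\,\min\bigl(|z/w|,|w/z|\bigr)^s,\qquad z,w\in\Sigma_\omega.
\end{equation}
Let $H_F$ be the linear span of the values of $F$. For $h\in H_F$, the function $F_h=(F(\cdot)|h)$ lies in $H_0^\infty(\Sigma_\omega)$ for all $\omega<\theta$. If $A$ has type $<\theta$ on $L^p(\Omega)$, we put
$$
\norm{x}_{A,F}=\sup\Bignorm{\Bigl(\sum_j|F_{h_j}(A)x|^2\Bigr)^{\frac12}}_p,
$$
the supremum being over the finite orthonormal families of $H_F$.

This covers (\ref{SF}). Indeed, suppose that
\begin{equation}\label{Standing}
0\neq\varphi\in\bigcap_{\omega<\theta}H_0^\infty(\Sigma_\omega)\qquad\hbox{and}\qquad\sup_{t>0}\nu([t,2t])<\infty.
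\end{equation}
Then $F_{\varphi,\nu}(z)=\varphi(\cdot\,z)\in L^2(\nu)$ is a symbol, and it leads to the same estimates as (\ref{SF}), by Lemma \ref{Concrete}. The condition on $\nu$ is no restriction. Without it, $\int|\varphi(ta)|^2d\nu(t)$ is unbounded for $a>0$, so that $\norm{x}_{A,\varphi,\nu}\lesssim\norm{x}_p$ already fails for a positive multiplication operator.

We call a pair of symbols $(F_1,F_2)$ \emph{sharp on $L^p$} if the following assertions are equivalent for every sectorial operator $A$ of type $<\theta$ on every space $L^p(\Omega)$.
\begin{itemize}
\item[(i)] $\norm{x}_{A,F_1}\lesssim\norm{x}_p$ on $L^p(\Omega)$ and $\norm{y}_{A^*,F_2}\lesssim\norm{y}_{p'}$ on $L^{p'}(\Omega)$.
\item[(ii)] $A$ has a bounded $H^\infty(\Sigma_\omega)$ calculus for some $\omega<\theta$.
\end{itemize}
In our main result, an annulus is a set $\{r^{-1}\leq|z|\leq r\}$.

\begin{theorem}\label{Main}
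Let $F_1,F_2$ be symbols, let $F=F_1\oplus F_2$, and let $1<p<\infty$, $p\neq2$. The pair $(F_1,F_2)$ is sharp on $L^p$ if and only if the following three conditions hold.
\begin{itemize}
\item[(C1)] For every $\omega<\theta$, both $\norm{F_1}$ and $\norm{F_2}$ are bounded away from $0$ on $\Sigma_\omega$, outside some annulus.
\item[(C2)] For every $\omega<\theta$ there is $c>0$ such that
$$
\norm{F(z)-F(w)}\geq c\,\min\bigl(1,|\log z-\log w|\bigr)
$$
for all $z,w\in\Sigma_\omega$ outside some annulus.
\item[(C3)] For every $\Lambda>0$ there are $\omega<\theta$ and an annulus such that, outside that annulus, no path in $\{\norm{F}<\Lambda\}$ joins $(0,\infty)$ to $\partial\Sigma_\omega$.
\end{itemize}
The pair is sharp on $L^2$ if and only if {\rm(C1)} holds.
\end{theorem}

For the usual square functions the conditions can be made explicit.

\begin{corollary}\label{Continuous}
Let $p\neq2$ and let $\varphi,\psi$ be as in (\ref{Standing}). The pair $(F_{\varphi,dt/t},F_{\psi,dt/t})$ is sharp on $L^p$ if and only if
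$$
\int_0^\infty\bigl(|\varphi(te^{i\eta})|^2+|\psi(te^{i\eta})|^2\bigr)\frac{dt}{t}\longrightarrow\infty
$$
both as $\eta\to\theta$ and as $\eta\to-\theta$.
\end{corollary}

\begin{corollary}\label{Sampling}
Let $\theta=\frac\pi2$, let $\alpha,\beta>0$ and let $\nu$ be as in (\ref{Standing}). The pair $(F_{z^\alpha e^{-z},\nu},F_{z^\beta e^{-z},\nu})$ is sharp on $L^p$ if and only if there is $L>1$ such that $\nu([t,Lt])$ stays bounded away from $0$ as $t\to0$ and as $t\to\infty$.
\end{corollary}

Le Merdy's theorem is the case $\alpha=\beta=\frac12$, $d\nu=dt/t$ of either corollary. The second one shows that it suffices to observe $(tA)^\alpha T_t$ along one sequence such as $t=2^k$, with no average or supremum over its dilates. For the increments of the semigroup, the answer is arithmetic. Recall that a Pisot number is an algebraic integer $q>1$ whose other conjugates have modulus $<1$.

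\begin{corollary}\label{Pisot}
Let $p\neq2$ and $q>1$. For a bounded analytic semigroup $T_t=e^{-tA}$ on $L^p(\Omega)$, consider the estimate
\begin{equation}\label{Incr}
\Bignorm{\Bigl(\sum_{k\in\Z}|T_{q^k}x-T_{q^{k+1}}x|^2\Bigr)^{\frac12}}_p\lesssim\norm{x}_p
\end{equation}
and its analogue for $(T_t^*)$ on $L^{p'}(\Omega)$.
\begin{itemize}
\item[(a)] If $q$ is not a Pisot number, these two estimates hold if and only if $A$ has a bounded $H^\infty(\Sigma_\omega)$ calculus for some $\omega<\frac\pi2$.
\item[(b)] If $q$ is a Pisot number, there is a bounded analytic semigroup on $L^p(0,1)$ which satisfies both estimates, but for which $A$ has neither such a calculus nor maximal regularity on $(0,\infty)$.
\end{itemize}
\end{corollary}

In view of \cite{DV}, the two estimates thus imply maximal regularity for $q=\frac32$ or $q=\sqrt2$, but not for $q=2$ or $q=\frac{1+\sqrt5}2$.

The proof in \cite{LM2} rests on the semigroup law, which has no counterpart for a general symbol. We replace it by an expansion formula and an approximation theorem, established in Section 2. Section 3 proves that (C1)--(C3) are sufficient; the implication from (i) to (ii) is obtained there on an arbitrary Banach space. Necessity is proved in Section 4, and the corollaries in Section 5. Among the remarks of Section 6 is a negative answer to the question, raised in \cite[Section 4.1]{LM2}, whether the square functions $\norm{\cdot}_{A,\alpha}$ are always mutually equivalent.

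\section{Preparatory results}

We begin by comparing the two definitions of square functions.

\begin{lemma}\label{Concrete}
Assume (\ref{Standing}) and let $F=F_{\varphi,\nu}$. An operator $A$ of type $<\theta$ on $L^p(\Omega)$ satisfies $\norm{x}_{A,F}\lesssim\norm{x}_p$ if and only if it satisfies $\norm{x}_{A,\varphi,\nu}\lesssim\norm{x}_p$.
\end{lemma}

\begin{proof}
We have $H_F\subset L^1(\nu)$, and $F_h(A)=\int\varphi(tA)\overline{h(t)}\,d\nu(t)$ for $h\in H_F$. So $\norm{x}_{A,F}\leq\norm{x}_{A,\varphi,\nu}$ by Bessel's inequality. Conversely, put $\chi_n(z)=n^2z(n+z)^{-1}(1+nz)^{-1}$. The function $t\mapsto\varphi(tA)\chi_n(A)x$ is the Bochner integral
$$
\frac1{2\pi i}\int_{\partial\Sigma_\omega}\chi_n(z)(z-A)^{-1}x\otimes F(z)\,dz
$$
in $L^p(\Omega;\overline{H_F})$. By Parseval's identity, its norm is $\norm{\chi_n(A)x}_{A,F}$. The $\chi_n(A)$ are uniformly bounded and $\varphi(tA)\chi_n(A)\to\varphi(tA)$ locally uniformly in $t$. Fatou's lemma gives the result.
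\end{proof}

\bigskip
Let $(\gamma_j)$ be independent complex standard Gaussian variables, and let $(\eps_j)$ be independent and uniformly distributed on the unit circle. Random sums in a Banach space are measured in the $L^2$ norm. An operator $A$ of type $<\theta$ on a Banach space $X$ satisfies an \emph{$F$-estimate} if
$$
\Bignorm{\sum_j\gamma_jF_{h_j}(A)x}\lesssim\norm{x}
$$
for $x\in X$ and finite orthonormal families $(h_j)$ of $H_F$. It satisfies a \emph{dual $F$-estimate} if the operators $F_{h_j}(A)^*$ do the same on $X^*$. By Khintchine's inequality, assertion (i) says that $A$ satisfies an $F_1$-estimate and a dual $F_2$-estimate.

A family $(h_j)$ has \emph{Bessel bound} $b$ if $\norm{\sum c_jh_j}^2\leq b^2\sum|c_j|^2$ for all finite sums. By Schur's test one can take $b^2=\sup_j\sum_l|(h_j|h_l)|$. For such a family in $H_F$, an $F$-estimate implies
\begin{equation}\label{Bessel}
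\Bignorm{\sum_j\eps_jF_{h_j}(A)x}\lesssim\Bignorm{\sum_j\gamma_jF_{h_j}(A)x}\lesssim b\,\norm{x},
\end{equation}
by the comparison principles for Gaussian sums \cite[Section 6.1]{HNVW}. The same applies to dual estimates.

For $\T\subset B(X)$, let $\Rb_n(\T)$ be the best constant in
$$
\Bignorm{\sum_{j=1}^n\eps_jU_jx_j}\leq \Rb_n(\T)\Bignorm{\sum_{j=1}^n\eps_jx_j},\qquad U_j\in\T,\ x_j\in X.
$$
It is finite if $\T$ is bounded. The set $\T$ is $R$-bounded if $\Rb(\T)=\sup_n\Rb_n(\T)<\infty$. These constants are subadditive for sums and unions, submultiplicative for products, and unchanged by taking closed absolutely convex hulls. To compute $\Rb(\T)$ it suffices to consider distinct operators $U_j$. A holomorphic function with values in $B(X)$ maps compact sets to $R$-bounded sets. See \cite[Chapter 8]{HNVW} for these facts. Bessel sequences were used for a purpose similar to that of the next lemma in \cite{HNV}.

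\begin{lemma}\label{RB}
Let $F=F_1\oplus F_2$, and let $A$ satisfy an $F_1$-estimate and a dual $F_2$-estimate. There is $C_0$ such that $\Rb(\{F_{h_j}(A)\}_j)\leq C_0b$ for every family $(h_j)$ of $H_F$ with Bessel bound $b$.
\end{lemma}

\begin{proof}
Splitting $h_j$ into its two components, we get $F_{h_j}(A)=U_j+V_j$, where $\norm{\sum\eps_jU_jx}\lesssim b\norm{x}$ and $\norm{\sum\eps_jV_j^*y}\lesssim b\norm{y}$ by (\ref{Bessel}). Let $(\eps_j')$ be an independent copy of $(\eps_j)$. The identities
\begin{align*}
\sum_j\eps_jU_jx_j&=\E'\sum_j\eps_j\overline{\eps_j'}\,U_j\Bigl(\sum_l\eps_l'x_l\Bigr),\\
\Bigl\langle\sum_j\eps_jV_jx_j,y\Bigr\rangle&=\E'\Bigl\langle\sum_j\eps_j\overline{\eps_j'}\,x_j,\sum_l\eps_l'V_l^*y\Bigr\rangle
\end{align*}
show that $\{U_j\}$ and $\{V_j\}$ have $R$-bounds $\lesssim b$.
\end{proof}

\bigskip
It is convenient to pass from sectors to the strips $S_\omega=\{|\im z|<\omega\}$. Put $\tau_tf=f(\cdot-t)$ for $t\in\R$. Let $\B_\omega$ be the Banach algebra of the continuous functions on $\overline{S_\omega}$, holomorphic in $S_\omega$, for which
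$$
\norm{f}_\omega=\int_\R\sup\bigl\{|f(z)|:z\in\overline{S_\omega},\ |\re z-t|\leq1\bigr\}\,dt<\infty.
$$
This norm is translation invariant and dominates the supremum norm. Let $\Oc$ be the Fr\'echet algebra $\bigcap_{\omega<\theta}\B_\omega$. If $A$ has type $<\omega$, then $f\mapsto f[A]=(f\circ\log)(A)$ is a bounded homomorphism from $\B_\omega$ to $B(X)$ \cite[Section 10.2]{HNVW}.

Given a symbol $F$, put $\Phi=F\circ\exp$ and $K(z,w)=(\Phi(z)|\Phi(w))$. Condition (\ref{Symbol}) becomes
\begin{equation}\label{Decay}
|K(z,w)|\leq c_\omega e^{-s_\omega|z-w|},\qquad z,w\in S_\omega,\ \omega<\theta.
\end{equation}
In particular $\Phi$ and its derivatives are bounded on each $S_\omega$, $\omega<\theta$. For a kernel $k$ on $S_\theta\times S_\theta$ we write
$$
k_t(z,w)=k(z+t,w+t)\qquad\hbox{and}\qquad k^w=k(\cdot,w),
$$
so that $\tau_t(k_t^w)=k^{w+t}$.

As in Beurling's theory of sampling \cite{Be2}, we use limits of translates. By Montel's theorem, the closure $Z$ of $\{K_t:t\in\R\}$ for locally uniform convergence is compact and metrizable. Its elements satisfy (\ref{Decay}). Hence $k\mapsto k^w$ is continuous from $Z$ to $\Oc$ for each $w\in S_\theta$. Let $Y\subset Z$ be the set of limits of sequences $K_{t_n}$ with $|t_n|\to\infty$. It is compact and translation invariant. Each $k\in Y$ is positive definite, so $k(z,w)=(G(z)|G(w))$ for a holomorphic map $G$ from $S_\theta$ into a Hilbert space. We call $G$ a \emph{limit} of $\Phi$. Locally uniformly, we have
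$$
\norm{G(z)}=\lim_n\norm{\Phi(z+t_n)},
$$
and likewise for $\norm{G'(z)}$ and $\norm{G(z)-G(w)}$. Thus (C1) says that the limits of $F_1\circ\exp$ and $F_2\circ\exp$ have no zero.

\begin{lemma}\label{Limits}
A symbol $F$ satisfies {\rm(C2)} if and only if, for every limit $G$ of $\Phi$, the map $G$ is one-to-one and $G,G'$ have no zero.
\end{lemma}

\begin{proof}
Under (C2), any limit satisfies $\norm{G(z)-G(w)}\geq c\min(1,|z-w|)$ on $S_\omega$. So it is one-to-one and $G'$ has no zero. If $G(z)=0$, then $\Phi(z+t_n)\to0$, which contradicts (C2) at two distant points $z+t_n$, $z+t_m$.

If (C2) fails, there are $z_n\neq w_n$ tending to infinity in some $S_\omega$ with $\norm{\Phi(z_n)-\Phi(w_n)}=o(\min(1,|z_n-w_n|))$. Put $t_n=\re z_n$. Along a subsequence, $(t_n)$ defines a limit $G$, $z_n-t_n\to a$, and $w_n-t_n\to b\in\overline{S_\omega}\cup\{\infty\}$. If $b=a$, then $G'(a)=0$. If $b$ is finite and $b\neq a$, then $G(a)=G(b)$. If $b=\infty$, then $K(z_n,w_n)\to0$, whence $G(a)=0$.
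\end{proof}

\bigskip
We next exploit (C3). The idea of expanding a Cauchy kernel in powers of a function which is large at the pole comes from the Oka--Weil theorem. In semigroup theory it appears in the work of Kato \cite{Kato} and Beurling \cite{Be1}, and with $R$-bounds in \cite{Fa}. We put
$$
\kappa_\lambda(z)=\frac{e^{-(\lambda-z)^2}}{\lambda-z}.
$$

\begin{lemma}\label{Expansion}
Let $F$ satisfy {\rm(C3)}. Let $0<\omega_0<\theta$ and $\rho\geq1$, with $\norm{\Phi}\leq\rho$ on $\overline{S_{\omega_0}}$. There exist $\omega\in(\omega_0,\theta)$, $\delta>0$, a compact set $\K\subset\Oc$ and a finite union $\Gamma_0$ of oriented closed segments in $S_\omega\setminus\overline{S_{\omega_0}}$ with the following property.

Let $G$ be either $\Phi$ or a limit of $\Phi$. Whenever $G(w)\neq0$, put
\begin{equation}\label{gw}
g_w=\frac{(G(\cdot)|G(w))}{\rho\,\norm{G(w)}},
\end{equation}
and let $W=\{w\in\delta(\Z+i\Z)\cap S_\omega:\norm{G(w)}\geq1\}$. Then every $f$ in the unit ball of $\B_\omega$ has an expansion
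\begin{equation}\label{Exp}
f=f_0+\sum_{m\geq0}2^{-m}\sum_j a_j\,g_{w_j}^m\,\tau_{t_j}u_{j,m},
\end{equation}
absolutely convergent in $\B_{\omega_0}$, with $a_j\geq0$, $\sum_ja_j\leq1$, $w_j\in W$, $t_j\in\delta\Z$ and $u_{j,m}\in\K$. Here $f_0=0$ in the case of a limit, and $f_0=\frac1{2\pi i}\int_{\Gamma_0}f(\lambda)\kappa_\lambda\,d\lambda$ in the case of $\Phi$.
\end{lemma}

\begin{proof}
Let $\Lambda=2\rho+2$. By (C3) there are $\omega_1<\theta$ and $r>0$ such that no path in $\{\norm{\Phi}<\Lambda,\ |\re z|>r\}$ joins $\R$ to $\partial S_{\omega_1}$. Necessarily $\omega_1>\omega_0$. If $G$ is a limit, then no path in $\{\norm{G}<\Lambda\}$ joins $\R$ to $\partial S_{\omega_1}$, because suitable translates of such a path would contradict the previous statement. Choose $\omega\in(\omega_1,\theta)$, and then $\delta\in(0,1)$ with
$$
2\delta<\omega-\omega_1\qquad\hbox{and}\qquad 2\delta\sup_{S_\omega}\norm{\Phi'}\leq1.
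$$

Let $\Pi=\{|\re z|\leq r\}$ in the case of $\Phi$, and $\Pi=\emptyset$ in the case of a limit. Let $U$ be the union of $\Pi\cap\overline{S_{\omega_1}}$ and of the components of $\{\norm{G}<\Lambda\}\setminus\Pi$ which meet $\R$. Then $\overline{S_{\omega_0}}\subset U\subset\overline{S_{\omega_1}}$. Consider the closed squares of the grid $\delta(\Z+i\Z)$ which meet $U$. They lie in $S_\omega$, and $G$ oscillates by at most $1$ on each of them. Let $(I_j)$ be the sides which belong to exactly one of these squares, oriented as the boundary of that square. These sides do not meet $U$. Adding Cauchy's formulas for all the squares, we obtain
\begin{equation}\label{Cauchy}
f(z)=\sum_j\frac1{2\pi i}\int_{I_j}f(\lambda)\kappa_\lambda(z)\,d\lambda,\qquad z\in\overline{S_{\omega_0}},
\end{equation}
first off the grid lines and then everywhere by continuity. The finitely many sides whose square meets $\Pi$ form $\Gamma_0$ and contribute $f_0$.

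Let $I_j$ be any other side. Its square meets $U$, misses $\Pi$ and is not contained in $U$. Hence it contains a point where $\norm{G}\geq\Lambda$. Let $w_j$ be an endpoint of $I_j$, and put $t_j=\re w_j$ and $g=g_{w_j}$. Then $\norm{G(w_j)}\geq\Lambda-1$. Therefore $|g|\geq(\Lambda-2)/\rho=2$ on $I_j$, whereas $|g|\leq1$ on $\overline{S_{\omega_0}}$. For $\lambda\in I_j$ it follows that
$$
\kappa_\lambda=\sum_{m\geq0}\frac{g^m\,v_\lambda}{g(\lambda)^{m+1}}\quad\hbox{on }\overline{S_{\omega_0}},\qquad\hbox{where }v_\lambda=(g(\lambda)-g)\kappa_\lambda.
$$
The function $v_\lambda$ is holomorphic on the whole of $S_\theta$. For each $\sigma<\theta$, the bounds on $\Phi'$ give
$$
|v_\lambda(z+t_j)|\leq C_\sigma e^{-(\re z)^2/2},\qquad z\in S_\sigma,
$$
with $C_\sigma$ independent of $G,j,\lambda$. Further, $\sum_j\int_{I_j}|f|\,|d\lambda|\leq c$ for a constant $c$ depending only on $\delta$. Put $a_j=c^{-1}\int_{I_j}|f|\,|d\lambda|$ and, if $a_j\neq0$,
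$$
u_{j,m}=\frac{2^m}{2\pi i\,a_j}\int_{I_j}\frac{f(\lambda)}{g(\lambda)^{m+1}}\,\tau_{-t_j}v_\lambda\,d\lambda.
$$
These functions belong to the set $\K$ of all $u\in\Oc$ such that $|u(z)|\leq cC_\sigma e^{-(\re z)^2/2}$ on $S_\sigma$ for every $\sigma<\theta$. This set is compact by Montel's theorem, and (\ref{Cauchy}) turns into (\ref{Exp}).
\end{proof}

The last result of this section is an analogue, on an unbounded domain, of the theorems of Wermer \cite{Wer} and Bishop \cite{Bi} on algebras of analytic functions which separate points and tangent vectors. The additional difficulty comes from the two ends of the strip. We handle it by treating all the limits simultaneously.

\begin{proposition}\label{Density}
Let $F$ satisfy {\rm(C2)} and {\rm(C3)}. For every $k\in Y$, the non-unital algebra $\A_k$ generated by $\{k^w:w\in S_\theta\}$ is dense in $\Oc$.
\end{proposition}

\begin{proof}
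Fix $\omega_0<\theta$ and take $\rho,\omega,\K$ as in Lemma \ref{Expansion}. For $k\in Y$, let $E_k$ consist of the restrictions to $\B_\omega$ of the functionals in $\B_{\omega_0}^*$ which vanish on $\A_k$. By the Hahn--Banach theorem, it suffices to prove that $E_k=\{0\}$.

Let $G$ be a limit with kernel $k$. Let $\G_k$ be the set of all finite products, including the empty product $1$, of the functions (\ref{gw}) with $w\in S_\theta$. These products are bounded by $1$ on $\overline{S_{\omega_0}}$. So
$$
|\ell|_k=\sup\bigl\{|\ell(gf)|:g\in\G_k,\ \norm{f}_\omega\leq1\bigr\}
$$
is a norm on $E_k$. Applying $\ell(g\,\cdot)$ to (\ref{Exp}), we find
\begin{equation}\label{Tight}
|\ell|_k\leq2\sup\bigl\{|\ell(g\,\tau_tu)|:g\in\G_k,\ t\in\R,\ u\in\K\bigr\}.
\end{equation}
Let $E$ be the completion of the algebraic direct sum $\bigoplus_{k\in Y}E_k$ for the maximum norm. For $w\in S_\theta$, the map $\ell\mapsto\ell(k^w\,\cdot)$ has norm at most $\rho\,k(w,w)^{1/2}$ on $E_k$. These maps define a bounded operator $\Theta_w$ on $E$. Since $\ell\mapsto\ell\circ\tau_t$ is an isometry of $E_k$ onto $E_{k_t}$, we have
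\begin{equation}\label{Inv}
\norm{\Theta_{w+t}^m}=\norm{\Theta_w^m},\qquad t\in\R,\ m\geq0.
\end{equation}

\smallskip
\emph{Step 1: each $\Theta_w$ is quasinilpotent.} Otherwise it has an approximate eigenvalue $\zeta\neq0$. Then there are $k_n\in Y$ and $\ell_n\in E_{k_n}$ with $|\ell_n|_{k_n}=1$ and $\eta_n=|\Theta_w\ell_n-\zeta\ell_n|_{k_n}\to0$. (In this step the subscript $n$ is only an index.) By (\ref{Tight}), we can choose $g_n\in\G_{k_n}$, $t_n\in\R$ and $u_n\in\K$ with $|\ell_n(g_n\tau_{t_n}u_n)|\geq\frac13$. The functional $\ell_n'=\ell_n(g_n\,\cdot)$ lies in the unit ball of $\B_\omega^*$, vanishes on $\A_{k_n}$, and satisfies
$$
|\ell_n'((k_n^w-\zeta)f)|\leq\eta_n\norm{f}_\omega,\qquad f\in\B_\omega.
$$
Taking $f=\tau_{t_n}u_n$, we get $\liminf\norm{k_n^w\,\tau_{t_n}u_n}_\omega\geq|\zeta|/3$. By (\ref{Decay}) and the compactness of $\K$, this forces $(t_n)$ to be bounded.

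Passing to a subsequence, we may assume that $k_n\to k$ in $Y$ and $\tau_{t_n}u_n\to u$ in $\Oc$. Let $\ell'$ be a weak$^*$ cluster point of $(\ell_n')$. Since $k_n^{v}\to k^{v}$ in $\Oc$ for every $v\in S_\theta$, we obtain
$$
\ell'(u)\neq0,\qquad\ell'(\A_k)=\{0\},\qquad\ell'\bigl((k^w-\zeta)\B_\omega\bigr)=\{0\}.
$$
The function $k^w-\zeta$ tends to $-\zeta$ at both ends of $\overline{S_\omega}$, so it has finitely many zeros $z_1,\dots,z_d$ there. By Lemma \ref{Limits}, none of the linear forms $g(z_j)$, $g'(z_j)$, $g(z_j)-g(z_l)$ ($j\neq l$) vanishes identically on the span of $\{k^v:v\in S_\theta\}$. Choose $g$ in this span for which they are all nonzero. Hermite interpolation provides a polynomial $P$, with $P(0)=0$, such that $u-P(g)$ vanishes at each $z_j$ at least to the same order as $k^w-\zeta$. Then $u-P(g)\in(k^w-\zeta)\B_\omega$ and $P(g)\in\A_k$. Hence $\ell'(u)=0$, a contradiction.

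\smallskip
\emph{Step 2: $E_k=\{0\}$.} Let $\ell\in E_k$ and $f\in\B_\omega$. Consider the Carleman transform
$$
\Psi(\lambda)=\ell\Bigl(\frac{f}{\lambda-\cdot}\Bigr),\qquad|\im\lambda|>\omega.
$$
It is holomorphic, and $|\Psi(\lambda)|\lesssim(|\im\lambda|-\omega)^{-1}$. For $w\in S_\theta$ and $g=k^w$, put
\begin{equation}\label{Carleman}
\Psi_w(\lambda)=\sum_{m\geq0}\frac1{g(\lambda)^{m+1}}\,(\Theta_w^m\ell)\Bigl(f\,\frac{g(\lambda)-g}{\lambda-\cdot}\Bigr).
\end{equation}
By Step 1, this is holomorphic on $S_\theta$ minus the discrete set of zeros of $g$. If $|\im\lambda|>\omega$, the series telescopes and its sum is $\Psi(\lambda)$. By the identity theorem, any two of the $\Psi_w$ agree where both are defined. Their domains cover $S_\theta$ because $k(\lambda,\lambda)\neq0$. Thus $\Psi$ extends to an entire function.

Let $\omega<\sigma<\theta$. As $Y$ is compact and translation invariant, Lemma \ref{Limits} gives $c>0$ with $k(\lambda,\lambda)\geq2c$ on $\overline{S_\sigma}$. Since $k$ is Lipschitz on $\overline{S_\sigma}\times\overline{S_\sigma}$, there are finitely many $y_j\in[-\sigma,\sigma]$ such that each $\lambda\in\overline{S_\sigma}$ satisfies $|k(\lambda,w)|\geq c$ for one of the points $w=\re\lambda+iy_j$. Using this $w$ in (\ref{Carleman}), together with (\ref{Inv}), we obtain
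$$
|\Psi(\lambda)|\lesssim\max_j\sum_{m\geq0}c^{-m-1}\norm{\Theta_{iy_j}^m}<\infty,\qquad\lambda\in\overline{S_\sigma}.
$$
By Liouville's theorem $\Psi=0$. Therefore $\ell(f)=\lim_{y\to\infty}iy\,\Psi(iy)=0$.
\end{proof}

\section{Square function estimates imply a bounded calculus}

This section is devoted to the following statement, in which $X$ is any Banach space.

\begin{theorem}\label{Main2}
Let $A$ be sectorial of type $<\theta$ on $X$. Assume that $A$ satisfies an $F_1$-estimate and a dual $F_2$-estimate.
\begin{itemize}
\item[(a)] If $F=F_1\oplus F_2$ satisfies {\rm(C2)} and {\rm(C3)}, then for some $\omega<\theta$, larger than the type of $A$,
\begin{equation}\label{Almost}
\bigl\{f[A]:f\in\B_\omega,\ \norm{f}_\omega\leq1\bigr\}\quad\hbox{is $R$-bounded.}
\end{equation}
\item[(b)] If {\rm(C1)} and (\ref{Almost}) hold, then $A$ has a bounded $H^\infty(\Sigma_\sigma)$ calculus for every $\sigma\in(\omega,\theta)$.
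\end{itemize}
\end{theorem}

Property (\ref{Almost}) is a form of almost $R$-sectoriality. Note that $F_2=0$ is allowed in (a), so that it can be obtained from a single estimate.

The theorem gives `(i)$\Rightarrow$(ii)' under (C1)--(C3). It also gives it under (C1) alone if $p=2$, since bounded sets of operators on Hilbert space are $R$-bounded. The implication `(ii)$\Rightarrow$(i)' is known to hold for all symbols. Indeed, if $A$ has a bounded $H^\infty(\Sigma_\omega)$ calculus on a space of finite cotype and $\sigma>\omega$, then
\begin{equation}\label{Quadratic}
\Bignorm{\sum_j\gamma_jf_j(A)x}\lesssim\sup_{\Sigma_\sigma}\Bigl(\sum_j|f_j|^2\Bigr)^{\frac12}\norm{x}
\end{equation}
for finite families $(f_j)$ in $H_0^\infty(\Sigma_\sigma)$. See \cite{LLL} for $L^p$-spaces and \cite{HH,LM3} in general. It remains to apply this to $A$ and $A^*$. So Theorem \ref{Main2} proves the sufficiency part of Theorem \ref{Main}.

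\begin{proof}[Proof of Theorem \ref{Main2}]
(a) Choose $\omega_0<\theta$ larger than the type of $A$. Let $C_0$ be given by Lemma \ref{RB}, and apply Lemma \ref{Expansion} to $G=\Phi$ with some $\rho\geq2C_0$. Let $M_n$ be the $\Rb_n$-bound of the set in (\ref{Almost}). It is finite, and we will show that $M_n\leq C+\frac12M_n$ with $C$ independent of $n$.

Split $W$ into finitely many subsets, say $N$, each contained in a horizontal arithmetic progression of large step. By (\ref{Decay}) and Schur's test, the step can be chosen so that on each subset the vectors $\Phi(w)/\norm{\Phi(w)}$ have Bessel bound $2$. By Lemma \ref{RB}, the corresponding operators $g_w[A]$ have $R$-bound at most $2C_0/\rho\leq1$, and so do their $m$th powers. Hence
$$
\Rb\bigl(\{g_w[A]^m:w\in W\}\bigr)\leq N,\qquad m\geq0.
$$
The set $\{\kappa_\lambda[A]:\lambda\in\Gamma_0\}$ is $R$-bounded, because $\lambda\mapsto\kappa_\lambda\in\B_{\omega_0}$ is holomorphic near $\Gamma_0$. The expansion (\ref{Exp}) now yields
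\begin{equation}\label{First}
M_n\leq C_1+2N\,\Rb_n(\T),\qquad\T=\bigl\{(\tau_tu)[A]:t\in\delta\Z,\ u\in\K\bigr\},
\end{equation}
with $C_1$ independent of $n$.

Put $\eta=\frac1{4N}$. By Proposition \ref{Density}, for each $(k,u)\in Y\times\K$ there are a polynomial $P$ without constant term and points $v_1,\dots,v_d\in S_\theta$ such that
$$
\norm{u-P(k^{v_1},\dots,k^{v_d})}_\omega<\eta.
$$
For fixed $P,v_1,\dots,v_d$, this inequality defines an open subset of $Z\times\K$. Finitely many of these sets cover $Y\times\K$. Their union contains $\{K_t\}\times\K$ for $|t|$ large, say $|t|\geq t_0$. Translating by $t$, we see that for $|t|\geq t_0$ and $u\in\K$,
$$
\norm{\tau_tu-P(K^{v_1+t},\dots,K^{v_d+t})}_\omega<\eta,
$$
where $(P,v_1,\dots,v_d)$ is taken from a fixed finite list.

For each $v\in S_\theta$, the family $(\Phi(v+t))_{t\in\delta\Z}$ has a finite Bessel bound. So $\{K^{v+t}[A]:t\in\delta\Z\}$ is $R$-bounded by Lemma \ref{RB}. Consequently the operators $P(K^{v_1+t},\dots,K^{v_d+t})[A]$, for $t\in\delta\Z$ and $(P,v_1,\dots,v_d)$ in the list, form an $R$-bounded set. The functions $\tau_tu$ with $t\in\delta\Z$, $|t|<t_0$ and $u\in\K$ form a compact subset of $\B_\omega$, which has a finite $\eta$-net. Altogether, each element of $\T$ is the sum of an element of a fixed $R$-bounded set and of an operator $f[A]$ with $\norm{f}_\omega\leq\eta$. Thus
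$$
\Rb_n(\T)\leq C_2+\eta M_n.
$$
Inserting this in (\ref{First}) gives $M_n\leq C_1+2NC_2+\frac12M_n$, which proves (\ref{Almost}).

\smallskip
(b) For $z,w\in S_\sigma$, put
$$
a_w(z)=(F_1(e^z)|F_1(e^w)),\qquad b_w(z)=(F_2(e^z)|F_2(e^w)),
$$
and $\phi_w(z)=e^{-(z-w)^2}a_w(z)b_w(z)$. By (C1) there are $c,r>0$ such that $\phi_w(w)\geq3c$ if $|\re w|\geq r$. The $\phi_w$ are uniformly Lipschitz on $S_\sigma$. So there is $\eta\in(0,1)$ such that $|\phi_w(z)|\geq2c$ if $|\re w|\geq r$ and $|z-w|\leq\eta$. Take $L$ so large that $\sum_{j\neq0}|\phi_{w+Lj}(z)|\leq c$ whenever $|z-w|\leq1$. Choose $w_1,\dots,w_d\in S_\sigma$ such that every point of $S_\sigma$ is within $\eta$ of some $w_{lj}=w_l+Lj$, $j\in\Z$. Then the bounded holomorphic functions
$$
\psi_0(z)=e^{-z^2},\qquad\psi_l=\sum_{j\in\Z}\phi_{w_{lj}}\quad(1\leq l\leq d)
$$
satisfy $\inf_{S_\sigma}\max_l|\psi_l|>0$. By Carleson's corona theorem \cite{Ca}, there are $v_0,\dots,v_d\in H^\infty(S_\sigma)$ with $\sum_lv_l\psi_l=1$.

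Let $f\circ\log\in H_0^\infty(\Sigma_\sigma)$, with $|f|\leq1$ on $S_\sigma$. Put $f_{lj}(z)=f(z)v_l(z)e^{-(z-w_{lj})^2}$. Then
$$
f=fv_0\psi_0+\sum_{l=1}^d\sum_{j\in\Z}b_{w_{lj}}\,f_{lj}\,a_{w_{lj}},
$$
with convergence in $\B_\omega$ since $f$ decays exponentially. The norms $\norm{fv_0\psi_0}_\omega$ and $\norm{f_{lj}}_\omega$ are bounded independently of $f$ and $j$. For $x\in X$, $y\in X^*$ and any finite set of indices $j$, we have
\begin{multline*}
\Bigl|\sum_j\bigl\langle f_{lj}[A]\,a_{w_{lj}}[A]x,\,b_{w_{lj}}[A]^*y\bigr\rangle\Bigr|\\
\leq\Bignorm{\sum_j\eps_jf_{lj}[A]\,a_{w_{lj}}[A]x}\,\Bignorm{\sum_j\eps_jb_{w_{lj}}[A]^*y}.
\end{multline*}
The families $(F_1(e^{w_{lj}}))_j$ and $(F_2(e^{w_{lj}}))_j$ have finite Bessel bounds. By (\ref{Almost}) and (\ref{Bessel}), the right-hand side is therefore $\lesssim\norm{x}\norm{y}$. Hence $\norm{f[A]}\lesssim1$.
\end{proof}

\section{The three conditions are necessary}

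When one of the conditions fails, we construct an operator of type $<\theta$ on $L^p(0,1)$ which satisfies (i) but not (ii). Passing to the adjoint exchanges $p$ with $p'$ and $F_1$ with $F_2$, and the conditions are symmetric in $F_1,F_2$. So for (C1) we only need to consider $F_1$, and for (C2) and (C3) we may assume that $p>2$.

For (C1), the classical multipliers on conditional bases suffice; see \cite[Section 9.1]{H}.

\begin{proof}[Necessity of {\rm(C1)}, for $1<p<\infty$]
Suppose that (C1) fails for $F_1$. Since $F_1\circ\exp$ is uniformly continuous on smaller strips, there are $a\in\Sigma_\theta$ and a monotone sequence $t_n>0$ with $|\log(t_{n+1}/t_n)|\geq1$ and $\sum_n\norm{F_1(t_na)}<\infty$.

Let $(e_n)$ be a normalized conditional basis of a Hilbert space such that $\norm{\sum c_ne_n}^2\lesssim\sum|c_n|^2$. Babenko's system $|s|^{1/4}e^{ins}$ in $L^2(-\pi,\pi)$ is one, after normalization \cite{Ba}. The multiplier $Be_n=t_na\,e_n$ is sectorial of any type $>|\arg a|$. It has no bounded $H^\infty$ calculus, since $(t_na)$ is an interpolating sequence and the basis is conditional.

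Let $(e_n^*)$ be the dual basis, which is bounded. For finite sums $x=\sum x_ne_n$ and $y=\sum y_ne_n^*$ we have, in the Hilbertian tensor products,
\begin{align*}
\Bignorm{\sum_nx_ne_n\otimes F_1(t_na)}&\lesssim\sup_n|x_n|\lesssim\norm{x},\\
\Bignorm{\sum_ny_ne_n^*\otimes F_2(t_na)}^2&\lesssim\sum_n|y_n|^2\lesssim\norm{y}^2.
\end{align*}
The second line uses (\ref{Symbol}) and Schur's test. These inequalities give the $F_1$-estimate and the dual $F_2$-estimate for $B$. As $L^p(0,1)$ contains a complemented copy of $\ell^2$, the operator $B\oplus I$ is the required example.
\end{proof}

\bigskip
The other two conditions require operators which are not $R$-sectorial. As in \cite{KL}, these come from blocks whose $R$-bound is much larger than their norm. We use the following theorem of Rosenthal \cite{Ro}. \emph{Let $2<p<\infty$. There is $C_p$ such that, if $X$ is $\C^N$ with the norm $\max(\norm{x}_2,\norm{Dx}_p)$ for a diagonal matrix $D$ with entries $\geq1$, then there are operators $J\colon X\to L^p(0,1)$ and $Q\colon L^p(0,1)\to X$ of norm at most $C_p$ with $QJ=I_X$.}

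If $V$ is a $d\times d$ matrix with spectrum in $\Sigma_\theta$, then $F(V)$ is a matrix with entries in $H$. We let $\norm{F(V)}_*$ be the larger of the norms of this matrix and of its transpose, as operators from $\ell^2_d$ to $\ell^2_d(H)$.

\begin{proposition}\label{Transfer}
Let $2<p<\infty$ and $0<\omega_1<\theta$. Let $\mathcal V$ be a countable set of upper triangular matrices with eigenvalues in $\Sigma_{\omega_1}$. Assume that there is $C$ such that, for each $V\in\mathcal V$, there are $t_n>0$ with $|\log t_n|\to\infty$ and
\begin{equation}\label{Star}
\norm{F(t_nV)}_*\leq C,\qquad n\geq1.
\end{equation}
Then there is a sectorial operator $A$ of type $\omega_1$ on $L^p(0,1)$ which satisfies {\rm(i)} and has the following property. If $A$ has a bounded $H^\infty(\Sigma_\omega)$ calculus, $\omega_1<\omega<\pi$, then
\begin{equation}\label{BIP}
\sup_{V\in\mathcal V}\norm{V^{is}}_{2\to2}\lesssim e^{\omega|s|},\qquad s\in\R.
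\end{equation}
\end{proposition}

\begin{proof}
Fix $V\in\mathcal V$, of size $d$ and with diagonal part $\Delta$. We may assume that $|\log(t_n/t_m)|\geq1$ for $n\neq m$. Choose $c\in(0,1)$ such that $|\lambda-ta|\geq c(|\lambda|+t)$ for $\lambda\notin\Sigma_{\omega_1}$, $t>0$ and all eigenvalues $a$ of $V$. Let $D={\rm diag}(\mu,\mu^2,\dots,\mu^d)$, where $\mu\geq d^2$ is so large that
$$
\norm{DVD^{-1}-\Delta}_{p\to p}\leq c^2/8.
$$
For $M\geq1$, let $X$ be $(\C^d)^M$ with the norm $\max(\norm{x}_2,\norm{Dx}_p)$, where $D$ acts on each of the $M$ blocks. Put
$$
B=\bigoplus_{n\leq M}t_nV,\qquad B_0=\bigoplus_{n\leq M}t_n\Delta.
$$

\emph{Resolvents.} The block projections are contractive, and on a single block the norm of $X$ is $\norm{Dx}_p$. Let $\lambda\notin\overline{\Sigma_{\omega_1}}$. On the $n$th block, $(\lambda-t_n\Delta)^{-1}$ has norm at most $c^{-1}(|\lambda|+t_n)^{-1}$. By a Neumann series, $(\lambda-t_nV)^{-1}$ has at most twice this bound. The resolvent identity gives
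$$
|\lambda|\,\norm{(\lambda-B)^{-1}-(\lambda-B_0)^{-1}}\leq\frac14\sum_n\frac{|\lambda|t_n}{(|\lambda|+t_n)^2}\leq1.
$$
Since $B_0$ is diagonal in a $1$-unconditional basis of $X$, we deduce that
\begin{equation}\label{Res}
\norm{\lambda(\lambda-B)^{-1}}\leq1+|\lambda|/{\rm dist}(\lambda,\Sigma_{\omega_1}).
\end{equation}

\emph{Square functions.} The matrix $F_1(t_nV)$ is upper triangular, with entries of norm at most $C$. So $DF_1(t_nV)D^{-1}$ has diagonal entries of norm at most $C$ and other entries of norm at most $Cd^{-2}$. This matrix and its transpose therefore have norm at most $2C$ from $\ell^r_d$ to $\ell^r_d(H)$, for every $r$. The same is true for $F_2$. Let $(h_j)$ be a finite orthonormal family and let $\xi=\sum_j\gamma_j(F_1)_{h_j}(B)x$. Computing the Gaussian moments of each coordinate, we get
$$
\E\norm{\xi}_2^2\leq C^2\norm{x}_2^2,\qquad\E\norm{D\xi}_p^p\leq(2C)^p\,\E|\gamma_1|^p\,\norm{Dx}_p^p.
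$$
This is an $F_1$-estimate on $X$. The norm of $X^*$ is
$$
\norm{y}=\inf\bigl\{\norm{y'}_2+\norm{D^{-1}y''}_{p'}:y=y'+y''\bigr\}.
$$
The same two computations, applied to $y'$ and $y''$ with the transposed matrices, give a dual $F_2$-estimate. The constants depend only on $C$ and $p$.

\emph{The operator $A$.} With $J,Q$ as in Rosenthal's theorem, put $\widetilde B=JBQ+(I-JQ)$ on $L^p(0,1)$. For holomorphic $f$ we have
$$
f(\widetilde B)=Jf(B)Q+f(1)(I-JQ),\qquad f(B)=Qf(\widetilde B)J.
$$
Let $A$ be the direct sum of the operators $\widetilde B$ over all $V\in\mathcal V$ and $M\geq1$, with its natural domain in $\ell^p(L^p(0,1))\simeq L^p(0,1)$. By (\ref{Res}), $A$ is sectorial of type $\omega_1$. It satisfies (i) because its summands do so uniformly.

Suppose that $A$ has a bounded $H^\infty(\Sigma_\omega)$ calculus. Apply it to $z^{is}\chi_n(z)$, with $\chi_n$ as in Lemma \ref{Concrete}, and let $n\to\infty$. We obtain $\norm{B^{is}}\lesssim e^{\omega|s|}$, uniformly in $V$ and $M$. For $v\in\C^d$, put
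\begin{equation}\label{xM}
x_M=M^{-\frac12}(v,\dots,v)\in X.
\end{equation}
Then $\norm{Dx_M}_p=M^{\frac1p-\frac12}\norm{Dv}_p\to0$, so $\norm{x_M}=\norm{v}_2$ for large $M$. On the other hand $\norm{B^{is}x_M}\geq\norm{B^{is}x_M}_2=\norm{V^{is}v}_2$. This proves (\ref{BIP}).
\end{proof}

\begin{proof}[Necessity of {\rm(C2)}, for $p>2$]
Suppose that (C1) holds and (C2) fails. By Lemma \ref{Limits}, some limit of $\Phi$ is not one-to-one or has a critical point. Write $f[a,b]$ for the divided difference, equal to $f'(a)$ if $a=b$. Then there are $a,b\in\Sigma_\theta$ and $t_n>0$, with $|\log t_n|\to\infty$, such that $F(t_n\,\cdot)[a,b]\to0$. For $m\geq1$ let
$$
V_m=\begin{pmatrix}a&m\\0&b\end{pmatrix},\qquad\hbox{so that}\qquad f(V_m)=\begin{pmatrix}f(a)&m\,f[a,b]\\0&f(b)\end{pmatrix}.
$$
Each $V_m$ satisfies (\ref{Star}) along a tail of $(t_n)$, with $C$ independent of $m$. For small $s\neq0$, the divided difference of $z^{is}$ at $a,b$ is nonzero, so $\sup_m\norm{V_m^{is}}=\infty$. The operator given by Proposition \ref{Transfer} thus has no bounded $H^\infty$ calculus at all.
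\end{proof}

\begin{proof}[Necessity of {\rm(C3)}, for $p>2$]
Suppose that (C3) fails for some $\Lambda$. Increasing $\Lambda$, we may assume that $\norm{\Phi}<\Lambda$ on $\R$. Fix $\sigma\in(0,\theta)$. There are paths in $\{\norm{\Phi}<\Lambda\}$ joining points $s_n\pm i\sigma$, with $s_n$ real and $|s_n|\to\infty$, to $\R$. We may assume that the sign is constant, say $+$, and that the paths lie in $\{0<\im z<\sigma\}$ except for their endpoints.

We first shorten these paths. Choose $L>0$ with $e^{-L^2/20}\sup_{\overline{S_\sigma}}\norm{\Phi}\leq\Lambda$. We claim that $s_n+i\sigma$ is joined to $\R$ by a path in
$$
\bigl\{z\in\overline{S_\sigma}:\norm{\Phi(z)}\leq2\Lambda,\ |\re z-s_n|\leq2L\bigr\}.
$$
To see this, translate so that $s_n=0$, and follow the given path from $i\sigma$ until it meets $\R$ or $\{|\re z|=2L\}$. In the first case we are done. In the second case, assume for instance that it stops on $\{\re z=2L\}$. It then contains a subpath $\beta$ which crosses the rectangle $[0,2L]\times[0,\sigma]$ from left to right. Let $L+iy_0$ be the lowest point of $\beta$ with real part $L$. The open segment from $L$ to $L+iy_0$ lies in one component $U$ of the open rectangle minus $\beta$. Since $\beta$ separates the top from the bottom, $\partial U$ is contained in the union of $\beta$, the bottom and the two vertical sides. As $e^{\pi^2/20}<2$, the function $e^{-(z-L)^2/20}\Phi(z)$ is bounded by $2\Lambda$ on $\partial U$, hence on $U$. So $\norm{\Phi}\leq2\Lambda$ on the segment, and the claim follows.

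Along a subsequence, $(s_n)$ defines a limit $G$, and the shortened paths, translated by $-s_n$, converge in the Hausdorff metric to a continuum on which $\norm{G}\leq2\Lambda$. Hence one component of $\{\norm{G}<3\Lambda\}$ contains $i\sigma$ and a real point. This component is covered by the unit disc $\mathbb D$. Dilating a covering map, we obtain a function $u$, holomorphic near $\overline{\mathbb D}$ and with values in that component, such that $u(0)\in\R$ and $i\sigma\in u(\mathbb D)$. For large $n$ we have $\norm{\Phi(s_n+u)}\leq3\Lambda$ on $\overline{\mathbb D}$.

Let $N_d$ be the upper triangular nilpotent Jordan block of size $d$, and put $V_{\sigma,d}=\exp u(N_d)$. Its only eigenvalue is $e^{u(0)}>0$. For a bounded holomorphic $g\colon\mathbb D\to H$, the Toeplitz matrix $g(N_d)$ and its transpose are compressions of the multiplications by $g(\bar\zeta)$ and $g(\zeta)$, from $L^2(\partial\mathbb D)$ to $L^2(\partial\mathbb D;H)$. So their norms are at most $\sup_{\mathbb D}\norm{g}$. Consequently $\norm{F(e^{s_n}V_{\sigma,d})}_*\leq3\Lambda$ for large $n$. For scalar $g$ we have $\sup_d\norm{g(N_d)}=\sup_{\mathbb D}|g|$, whence
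$$
\sup_d\norm{V_{\sigma,d}^{is}}=\sup_{\mathbb D}|e^{isu}|\geq e^{\sigma|s|}
$$
for all $s$ of the appropriate sign.

Apply Proposition \ref{Transfer}, with any $\omega_1$, to the matrices $V_{\sigma,d}$, where $d\geq1$ and $\sigma$ runs through a sequence tending to $\theta$. Since (\ref{BIP}) fails for every $\omega<\theta$, the resulting operator does not satisfy (ii). This completes the proof of Theorem \ref{Main}.
\end{proof}

\section{The classical square functions}

By Lemma \ref{Limits}, condition (C2) holds for $F_1\oplus F_2$ as soon as every limit $G$ of $F_1\circ\exp$ is one-to-one and $G,G'$ have no zero.

\begin{proof}[Proof of Corollary \ref{Continuous}]
Here the kernels are translation invariant, so there are no limits other than the symbols themselves. Let $m_1,m_2$ be the Fourier transforms of $\varphi\circ\exp$ and $\psi\circ\exp$ on $\R$. They are continuous and nonzero. Up to a unitary operator, $F_j(e^z)$ is the function $e^{i\xi z}m_j(\xi)$ in $L^2(\R)$. As $m_j$ is nonzero on some interval, this map is one-to-one, and neither it nor its derivative vanishes. So (C1) and (C2) hold. Finally,
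$$
\norm{\Phi(z)}^2=\int_\R e^{-2\xi\im z}\bigl(|m_1(\xi)|^2+|m_2(\xi)|^2\bigr)\,d\xi
$$
is a convex function of $\eta=\im z$, and it equals the integral in the statement. Hence (C3) holds exactly when it tends to $\infty$ at $\theta$ and at $-\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Sampling}]
If the condition on $\nu$ fails, there are $t_n$ with $|\log t_n|\to\infty$ and $\nu([t_n/n,nt_n])\to0$. Then $F_1(1/t_n)\to0$ and (C1) fails.

Suppose that $\nu([t,Lt])\geq c>0$ for $|\log t|$ large. Read on the sector, any limit for $F_1$ has the form $G=F_{z^\alpha e^{-z},\nu'}$, where $\nu'$ is a vague limit of dilates of $\nu$. We have $\nu'([t,Lt])\geq c$ for all $t>0$. So the support of $\nu'$ accumulates at $0$, and $G$ has no zero. If $G(z)=G(w)$, then $z^\alpha e^{-tz}=w^\alpha e^{-tw}$ on that support, hence for all $t$, and $z=w$. If $G'(z)=0$, then $tz=\alpha$ on the support, which is impossible. The same applies to $F_2$, so (C1) and (C2) hold. Finally let $|\arg z|=\omega$, and integrate over $[t,Lt]$ with $t=1/\re z$. Outside an annulus, this gives
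$$
\norm{F_1(z)}^2\geq c\,e^{-2L}(\cos\omega)^{-2\alpha},
$$
which implies (C3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Pisot}]
Here $\theta=\frac\pi2$ and
$$
F_1(z)=F_2(z)=\bigl(e^{-q^kz}-e^{-q^{k+1}z}\bigr)_{k\in\Z}\in\ell^2(\Z).
$$
Replacing $z$ by $qz$ shifts this sequence, so the limits are the dilates of $F_1$. The sum of the coordinates of index $\geq k$ is $e^{-q^kz}$, and these numbers determine $z$ (let $k\to-\infty$). Thus $F_1$ is one-to-one and $F_1,F_1'$ have no zero. So (C1) and (C2) hold for every $q$.

For real $\xi\neq0$, the sequence $F_1(i\xi)$ is still defined, and
$$
\norm{F_1(i\xi)}^2=4\sum_{k\in\Z}\sin^2\bigl(\tfrac12\xi(q-1)q^k\bigr).
$$
The part $k<0$ of this series always converges. Pisot's theorem \cite[Chapter I]{Sa} states that $\sum_{k\geq0}\sin^2(\pi\lambda q^k)<\infty$ for some real $\lambda\neq0$ if and only if $q$ is a Pisot number.

If $q$ is not a Pisot number, then $\norm{F_1(i\xi)}=\infty$ for all $\xi\neq0$. By Fatou's lemma and compactness, $\norm{F_1(z)}\to\infty$ as $|\arg z|\to\frac\pi2$, uniformly for $1\leq|z|\leq q$, and hence uniformly in $|z|$. This gives (C3) and proves (a).

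If $q$ is a Pisot number, choose $\xi\neq0$ with $\norm{F_1(i\xi)}<\infty$. For $s>0$ we have
$$
\norm{F_1(s+i\xi)}\leq\norm{F_1(s)}+\norm{F_1(i\xi)}\leq1+\norm{F_1(i\xi)}.
$$
So $F_1$ is bounded on the broken line from $1$ to $1+i\xi$ to $i\xi$, and by the same constant on its dilates by the powers of $q$. Hence (C3) fails, and Section 4 provides an operator $A$ satisfying (i) but not (ii). If $A$ had maximal regularity on $(0,\infty)$, it would be $R$-sectorial of angle $<\frac\pi2$ by \cite{We}. Then (\ref{Almost}) would hold for some $\omega<\frac\pi2$, and Theorem \ref{Main2}(b) would give (ii). This proves (b).
\end{proof}

\section{Concluding remarks}

\noindent
{\it 6.1 Inequivalent square functions.}
For $R$-sectorial operators of angle $<\frac\pi2$, the square functions $\norm{\cdot}_{A,\alpha}$ are mutually equivalent \cite{LM1}. The general case was left open in \cite[Section 4.1]{LM2}. Square function spaces without almost $R$-sectoriality are studied in \cite[Chapters 5 and 6]{KLW}, where they lead to counterexamples on subspaces of $L^p$. Our construction gives the following answer on $L^p$ itself.

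\emph{For $p\neq2$ there is a bounded analytic semigroup on $L^p(0,1)$ for which $\norm{x}_{A,\beta}\lesssim\norm{x}_{A,\alpha}$ fails whenever $0<\alpha<\beta$.}

Let $p>2$, $u(\zeta)=\frac{1+\zeta}{1-\zeta}$ and $V_d=u(N_d)$. Build $A$ from these matrices as in Proposition \ref{Transfer}, with $t_n=e^n$ and $\omega_1<\frac\pi2$. The proof of sectoriality did not use (\ref{Star}). Let $F^\alpha=F_{z^\alpha e^{-z},dt/t}$. Take $x_M$ as in (\ref{xM}) and put $\xi_M=\sum_j\gamma_jF^\alpha_{h_j}(B)x_M$, where $(h_j)$ is an orthonormal basis. By dilation invariance,
$$
\E\norm{\xi_M}_2^2=\norm{F^\alpha(V_d)v}^2_{\ell^2_d(H)}\qquad\hbox{and}\qquad\E\norm{D\xi_M}_p^p=O(M^{1-\frac p2}).
$$
So for large $M$, $\norm{Jx_M}_{A,\alpha}$ is comparable to $\norm{F^\alpha(V_d)v}$, with constants depending only on $p$. Now take $v=(1,\zeta,\dots,\zeta^{d-1})$ with $|\zeta|<1$. The coordinates of $F^\alpha(V_d)v$ are those of $v$ multiplied by partial Taylor sums of $F^\alpha\circ u$ at $\zeta$. By dominated convergence,
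$$
\lim_{d\to\infty}\frac{\norm{F^\alpha(V_d)v}^2}{\norm{v}_2^2}=\norm{F^\alpha(u(\zeta))}^2=\Gamma(2\alpha)\bigl(2\cos\arg u(\zeta)\bigr)^{-2\alpha}.
$$
Comparing this for $\alpha$ and $\beta$, and letting $\arg u(\zeta)\to\frac\pi2$, proves the assertion for $p>2$. On $L^{p'}$ we use $A^*$ and $Q^*x_M$, with the coordinates of $v$ in reverse order. The same asymptotics hold, because $\norm{\xi}_{X^*}\leq\norm{\xi}_2$ and $\norm{\xi}_2^2\leq\norm{\xi}_{X^*}\norm{\xi}_X$.

\smallskip
\noindent
{\it 6.2 Analyticity.}
In Corollary \ref{Pisot}(a) it is enough to start from a bounded $C_0$-semigroup, as the argument of \cite{Kato,Be1} shows. Let $C>0$ be a constant for (\ref{Incr}). By Pisot's theorem and compactness there is $N$ with the following property. For each real $\xi\neq0$ there is a unit vector $(c_k)$ of $\ell^2$, supported where $1\leq q^k|\xi|\leq q^N$, such that
$$
\zeta=\sum_kc_k\bigl(e^{-iq^k\xi}-e^{-iq^{k+1}\xi}\bigr)\geq2C.
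$$
The operator $U=\sum_kc_k(T_{q^k}-T_{q^{k+1}})$ has norm at most $C$, so $\norm{(\zeta-U)^{-1}}\leq1/C$. From
$$
e^{-it\xi}-T_t=(A-i\xi)\int_0^te^{-i(t-s)\xi}T_s\,ds
$$
we get $\zeta-U=(A-i\xi)U'$, where $U'$ commutes with $A$ and $\norm{U'}\lesssim|\xi|^{-1}$. Hence $\xi(A-i\xi)^{-1}$ exists and is uniformly bounded, and the semigroup is bounded analytic.

\smallskip
\noindent
{\it 6.3 Beyond $L^p$-spaces.}
By Theorem \ref{Main2} and (\ref{Quadratic}), conditions (C1)--(C3) imply the equivalence of (i) and (ii), with Gaussian square functions, whenever $X$ and $X^*$ have finite cotype. This includes the noncommutative $L^p$-spaces, $1<p<\infty$. If only $X$ has finite cotype, the dual estimate should be taken for the norm dual to the Gaussian norm, as in \cite{KW,HH}. It then reads
$$
\Bignorm{\sum_j(F_2)_{h_j}(A)x_j}\lesssim\Bignorm{\sum_j\gamma_jx_j}
$$
for orthonormal $(h_j)$. This follows from a bounded calculus \cite{HH}. Since Gaussian and Rademacher sums in $X$ are equivalent, it is also all that is used in Lemma \ref{RB} and in Theorem \ref{Main2}(b). The three conditions remain necessary on any space containing a complemented copy of $L^p(0,1)$ with $1<p\neq2<\infty$. We make no claim about Hilbert space valued functions which do not satisfy (\ref{Symbol}).

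\end{document}
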